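\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,nicefrac}
\usepackage[margin=1in]{geometry}
\usepackage[authoryear,round]{natbib}
\usepackage{hyperref}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\alg}{\textnormal{\sffamily ALG}}
\newcommand{\poly}{\textnormal{\sffamily poly}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}

\title{Fixed-Parameter Tractable Submodular Maximization\\ over a Matroid: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nematollahi, Vladu and Zhao proved that a non-negative submodular function on $n$ elements, monotone or not, can be maximized over a matroid of rank $r$ to within a factor of $1-\nicefrac1e-\eps$, using $n\cdot2^{\widetilde\cO(r/\poly(\eps))}$ time and $\widetilde\cO(r/\poly(\eps))$ memory. We give a short proof of this theorem. We run a swap procedure several times on disjoint sets of elements. Either one of the runs is good, or some run touches an optimal element, which we then guess. The proof needs no filtering, sampling or rounding, and the only theorem it cites is Brualdi's base exchange theorem. The resulting algorithm is deterministic, and uses $n\cdot(r/\eps)^{\cO(r)}$ time and $\cO(r/\eps^2)$ memory.
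\end{abstract}

\section{Introduction}
We consider the problem of maximizing a submodular function $f:2^{[n]}\to\R_{\ge0}$ over the independent sets of a matroid $\M\subseteq2^{[n]}$ of rank $r\in\N^+$.\footnote{Access to $f$ and $\M$ is through value and membership oracles. Oracle calls and arithmetic operations have unit cost, and memory is the number of elements and numbers stored.} In polynomial time, monotonicity matters. A $1-\nicefrac1e$ approximation is available for monotone $f$~\citep{CCPV11}, while for general $f$ one cannot achieve $0.478$~\citep{GV11}, or indeed any constant above $\nicefrac{8}{17}$~\citep{FK26}.

The picture is different for \emph{fixed-parameter tractable} (FPT) algorithms, whose runtime is polynomial in $n$ up to a factor depending only on $r$. \citet{RZ22} obtained a $0.539$ approximation in FPT time under a cardinality constraint. \citet{NVZ26} then reached $1-\nicefrac1e-\eps$ for every matroid, which is essentially optimal even for monotone functions~\citep{NW78}. Their proof rests on a long analysis of a randomized filter built from the continuous greedy algorithm. This suggests a question:
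\begin{quote}
Is there an elementary reason why non-monotonicity costs nothing in FPT time?
\end{quote}

We give such a reason, and use it to prove their main theorem \citep[Theorem~1.1]{NVZ26} in a stronger form.

\begin{theorem}[Restatement of Theorem~\ref{thm:main}]
For every $\eps\in(0,\frac12)$, a deterministic algorithm finds a $1-\nicefrac1e-\eps$ approximation to the maximum of a non-negative submodular function over a matroid of rank $r$, using $n\cdot2^{\cO(r\log(r/\eps))}$ time and $\cO(r/\eps^2)$ memory.
\end{theorem}

The algorithm of \citet{NVZ26} attains this ratio in expectation, with $n\cdot2^{\cO(r\log^2r/\poly(\eps))}$ time and $\cO(r\log^2r/\poly(\eps))$ memory. Their paper also has a separate $(\nicefrac12-\eps)$-approximation for random-order streams, which we do not treat.

\subsection{Overview of our approach}
Let $O$ be an optimal solution. The usual analyses for monotone functions need monotonicity in order to say that $f(O\cup X)\ge f(O)$, where $X$ consists of elements chosen by the algorithm. We arrange for this inequality to hold approximately.

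\paragraph{Annealed swaps.} Our subroutine changes an independent set by one swap at a time, and touches a set $U$ of only $\cO(r/\eps)$ elements. If $U$ misses $O$, its output is worth nearly $(1-\nicefrac1e)\cdot f(O\cup X)$ for some $X\subseteq U$. The subroutine is a deterministic, discrete-time version of the Poisson process of \citet{GKSS26}, and we analyze it from scratch.

\paragraph{Disjoint runs and branching.} We run the subroutine $k\approx2/\eps$ times, each time forbidding all elements touched before. If no run touches $O$, we obtain $k$ disjoint sets $X$. One of them satisfies $f(O\cup X)\ge(1-\nicefrac1k)f(O)$, so one of the runs is good. Otherwise, we hold a list of $\cO(r/\eps^2)$ elements that contains an element of $O$. We guess it, commit to it, and start again. This can happen at most $r$ times.

\paragraph{Comparison to \citet{NVZ26}.} The idea of recursively guessing optimal elements and contracting them comes from their paper. They guess from the set of elements that pass a filter. They must therefore show that this set is small with high probability, and that a fractional solution competes with the part of $O$ that the filter rejects. They then round that solution, and locate a recursion level at which the accepted part of $O$ is negligible. We guess from the elements that the algorithm has touched. This list is short by construction, and we continue until it contains no optimal element. The filter, its probabilistic analysis and the choice of level are then unnecessary. Since swaps preserve independence, so is the rounding.

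\subsection{Additional related work}
\paragraph{Disjoint solutions and branching.} Rerunning an algorithm on unused elements and averaging is a standard way to handle non-monotonicity~\citep{LMNS09,GRST10,FHK17}. Closest to our use of it is the $0.512$-approximation of \citet{RZ22} for a cardinality constraint, which guesses part of $O$ from a filtered set and then makes disjoint greedy runs. \citet{Kuhnle26} shows, also for a cardinality constraint, that the union of disjoint greedy runs contains a $\nicefrac12-\eps$ approximation. Branching on the elements of a greedy or approximate solution is a known technique in parameterized algorithms~\citep{BEPT13,BP13}.

\paragraph{Swap algorithms.} \citet{FW14} guide a local search by the values of random subsets of the current solution, and \citet{GV11} combine local search with a slowly increasing sampling rate. The process of \citet{GKSS26} makes single swaps at random times while the rate grows to $1$. \citet{KOSS26} extend it to a nearly $\nicefrac1e$ approximation for non-monotone functions, and \citet{HMM26} use a related schedule in a multi-pass streaming algorithm.

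\section{Preliminaries}
\subsection{Submodular functions and matroids}
We write $f(X|Y):=f(X\cup Y)-f(Y)$. We abbreviate $f(\{a\}|Y)$, $A\cup\{a\}$ and $A\setminus\{a\}$ to $f(a|Y)$, $A+a$ and $A-a$.

\begin{definition}[submodular function]
A function $f:2^{[n]}\to\R_{\ge0}$ is submodular if $f(X|Y)\ge f(X|Z)$ whenever $Y\subseteq Z$ and $X\cap Z=\emptyset$.
\end{definition}

\begin{definition}[matroid]
A matroid is a non-empty family $\M\subseteq2^{[n]}$, closed under taking subsets, such that whenever $A,B\in\M$ and $|A|<|B|$, some $b\in B\setminus A$ has $A+b\in\M$. Its members are called independent, its maximal members are its bases, and their common size is its rank.
\end{definition}

\begin{definition}[value at rate $p$]
For $p\in[0,1]$, let $R_p$ contain each element of $[n]$ independently with probability $p$. The value of a set $A$ at rate $p$ is
\[
F_p(A):=\E[f(A\cap R_p)]=\sum_{X\subseteq A}p^{|X|}(1-p)^{|A\setminus X|}f(X).
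\]
\end{definition}
We have $F_1=f$. Each $F_p$ is non-negative and submodular, because it is an average of the functions $A\mapsto f(A\cap R)$ for fixed sets $R$.

\subsection{Two useful lemmata}
Both of the following facts are standard.

\begin{lemma}\label{lem:telescope}
Let $f$ be submodular. For pairwise disjoint sets $X_1,\dots,X_m,Y$, and for sets $D\subseteq A$,
\begin{align}
\sum_{i=1}^m f(X_i|Y)&\ge f(X_1\cup\dots\cup X_m|Y),\label{eq:add}\\
\sum_{a\in D}f(a|A-a)&\le f(A)-f(A\setminus D).\label{eq:remove}
\end{align}
\end{lemma}
\begin{proof}
If $X_1,\dots,X_m$ are added to $Y$ in turn, then $X_i$ contributes at most $f(X_i|Y)$. If the elements of $D$ are added to $A\setminus D$ in turn, then $a$ contributes at least $f(a|A-a)$.
\end{proof}

\begin{lemma}\label{lem:exchange}
Let $A$ and $P$ be disjoint independent sets of a matroid $\M$ of rank at most $r$. There are partitions $A=D_1\cup\dots\cup D_r$ and $P=P_1\cup\dots\cup P_r$ into parts of size zero or one such that $(A\setminus D_i)\cup P_i\in\M$ for all $i\in[r]$.
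\end{lemma}
\begin{proof}
By the theorem of \citet{Brualdi69}, any two disjoint bases $B,B'$ of a matroid admit a bijection $h:B\to B'$ such that $B-b+h(b)$ is a base for each $b\in B$. Add $2r$ dummy elements, and call a set independent if it has size at most $r$ and its non-dummy part lies in $\M$. This defines a matroid of rank $r$. Pad $A$ and $P$ with dummies to disjoint bases, apply Brualdi's theorem, and erase the dummies from the $r$ pairs $(b,h(b))$.
\end{proof}

\section{Interlude: annealed swaps}
In this section we describe and analyze Subroutine~\ref{sub:swaps}. A \emph{neighbor} of $A\in\M$ is a set $B\in\M$ with $|A\setminus B|\le1$ and $|B\setminus A|\le1$. In particular, $A$ is its own neighbor. The subroutine repeatedly moves to the best neighbor, at a rate that rises to $1$. Ties are broken lexicographically.

\begin{algorithm}[ht]
\SetAlgorithmName{Subroutine}{Subroutine}{}
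\KwIn{Submodular $f:2^{[n]}\to\R_{\ge0}$, matroid $\M\subseteq2^{[n]}$, and number of steps $T\in\N^+$.}
$A_0\gets\emptyset$\;
\For{$t=1,\dots,T$}{
  $A_t\gets$ the neighbor $B$ of $A_{t-1}$ that maximizes $F_{t/T}(B)$\;
}
\Return $A_T$ and the set of touched elements $U:=A_1\cup\dots\cup A_T$\;
\caption{\textsc{Annealed-Swaps}$(f,\M,T)$}
\label{sub:swaps}
\end{algorithm}

Each step brings in at most one element, so $|U|\le T$.

\begin{theorem}\label{thm:swaps}
Let $k,r\in\N^+$, and run Subroutine~\ref{sub:swaps} with $T=kr$ on a matroid $\M$ of rank at most $r$. Then every $P\in\M$ that is disjoint from $U$ satisfies
\[
f(A_T)\ge\Bigl(1-\frac1e-\frac1k\Bigr)\cdot\min_{X\subseteq U}f(P\cup X).
\]
\end{theorem}
\begin{proof}
Let $\mu\ge0$ denote the minimum, and let $v_t:=F_{t/T}(A_t)\ge0$ for $0\le t\le T$. Fix a step $t\in\{r,\dots,T\}$, and write $p:=t/T$ and $A:=A_{t-1}$. Since $A\subseteq U$, the sets $A$ and $P$ are disjoint. Since $A$ is its own neighbor, $v_t\ge F_p(A)$.

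\subsubsection*{Step 1: Comparing with the swaps toward $P$}
Take the partitions from Lemma~\ref{lem:exchange}. Each $(A\setminus D_i)\cup P_i$ is a neighbor of $A$, so
\begin{align*}
v_t-F_p(A)&\ge F_p(P_i|A\setminus D_i)-F_p(D_i|A\setminus D_i)&&\text{(By the choice of $A_t$)}\\
&\ge F_p(P_i|A)-F_p(D_i|A\setminus D_i)&&\text{(By submodularity of $F_p$)}.
\end{align*}
We sum over $i\in[r]$ and divide by $t$. As $t\ge r$ and the left-hand side is non-negative,
\begin{equation}\label{eq:swap}
v_t-F_p(A)\ge\frac1t\sum_{o\in P}F_p(o|A)-\frac1t\sum_{a\in A}F_p(a|A-a).
\end{equation}

\subsubsection*{Step 2: Bounding the two sums}
Each $o\in P$ belongs to $R_p$ with probability $p$, independently of $A\cap R_p$. Hence
\begin{align}
\frac1t\sum_{o\in P}F_p(o|A)&=\frac1T\sum_{o\in P}\E[f(o|A\cap R_p)]&&\text{(Since $p=t/T$)}\nonumber\\
&\ge\frac1T\bigl(\E[f(P\cup(A\cap R_p))]-F_p(A)\bigr)&&\text{(By Ineq.~\eqref{eq:add})}\nonumber\\
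&\ge\frac{\mu-v_t}{T}&&\text{(Since $A\subseteq U$ and $F_p(A)\le v_t$)}.\label{eq:gain}
\end{align}
Next, let $D$ contain each element of $A$ with probability $1/t$, independently of the other elements and of $R_p$. The elements of $A$ then lie in $(A\setminus D)\cap R_p$ independently with probability $(1-\frac1t)p=\frac{t-1}{T}$, so $\E[F_p(A\setminus D)]=F_{(t-1)/T}(A)=v_{t-1}$. Applying Ineq.~\eqref{eq:remove} to $F_p$ and taking the expectation over $D$ gives
\begin{equation}\label{eq:loss}
\frac1t\sum_{a\in A}F_p(a|A-a)\le F_p(A)-v_{t-1}.
\end{equation}

\subsubsection*{Step 3: Solving the recurrence}
Substitute Ineqs.~\eqref{eq:gain} and~\eqref{eq:loss} into Ineq.~\eqref{eq:swap}. The terms $F_p(A)$ cancel, which leaves $v_t-v_{t-1}\ge(\mu-v_t)/T$. Equivalently, $\mu-v_t\le(1-\frac1{T+1})(\mu-v_{t-1})$. Iterating over $t=r,\dots,T$ and using $v_{r-1}\ge0$, we get
\[
\mu-f(A_T)=\mu-v_T\le\Bigl(1-\frac1{T+1}\Bigr)^{T+1-r}\mu\le e^{-1+\frac{r}{T+1}}\cdot\mu\le\Bigl(\frac1e+\frac1k\Bigr)\mu.
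\]
The last inequality holds because $\frac r{T+1}\le\frac1k$ and $e^{-1+x}\le\frac1e+x$ for $x\in[0,1]$.
\end{proof}

\section{A \texorpdfstring{$(1-\nicefrac1e-\eps)$}{(1-1/e-eps)}-approximation deterministic algorithm}
We now give the full algorithm (Algorithm~\ref{alg:branch}). Its argument $C$ is the set of elements guessed so far. The instance $(f,\M,r)$, the parameter $k:=\lceil2/\eps\rceil$ and the best solution $X_\alg$ are global. We set $X_\alg:=\emptyset$, call \textsc{Branch}$(\emptyset)$, and output $X_\alg$.

\begin{algorithm}[ht]
\SetAlgorithmName{Algorithm}{Algorithm}{}
\KwIn{An independent set $C\in\M$.}
\tcp{Phase 1}
$W\gets\emptyset$\;
\For{$i=1,\dots,k$}{
  $\M_i\gets\{B\subseteq[n]\setminus(C\cup W)\mid C\cup B\in\M\}$\;
  $S_i,U_i\gets\textsc{Annealed-Swaps}(f(C\cup\cdot),\M_i,kr)$\;
  $W\gets W\cup U_i$\;
  \If{$f(C\cup S_i)>f(X_\alg)$}{$X_\alg\gets C\cup S_i$\;}
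}
\tcp{Phase 2}
\For{$w\in W$, in increasing order}{
  \textsc{Branch}$(C+w)$\;
}
\caption{\textsc{Branch}$(C)$}
\label{alg:branch}
\end{algorithm}

\paragraph{Phase 1: Disjoint runs.} The function $X\mapsto f(C\cup X)$ is non-negative and submodular. The family $\M_i$ is a matroid of rank at most $r$, obtained from $\M$ by contracting $C$ and deleting the current $W$. Thus Theorem~\ref{thm:swaps} applies to each run. Every candidate $C\cup S_i$ lies in $\M$, and the sets $U_1,\dots,U_k$ are pairwise disjoint.

\paragraph{Phase 2: Branching.} Each $w\in W$ belongs to an independent set of some $\M_i$, so $w\notin C$ and $C+w\in\M$. The recursion tree therefore has depth at most $r$, and each node has $|W|\le k^2r$ children.

\paragraph{Time and space complexity.} A step of Subroutine~\ref{sub:swaps} scans at most $(r+1)(n+1)$ sets. It tests each for membership in $\M_i$, using $C$, $W$ and one query to $\M$, and evaluates each neighbor exactly with at most $2^r$ queries to $f$. So Phase~1 takes $n\cdot2^r\cdot\poly(r,k)$ time. The tree has at most $2(k^2r)^r$ nodes, which gives a total runtime of $n\cdot(r/\eps)^{\cO(r)}$.

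Phase~1 stores the touched elements, $\cO(1)$ sets of size $\cO(r)$, and $\cO(1)$ counters and running sums. This is $\cO(k^2r)$ memory. To avoid paying it at every level, a call forgets everything except $w$ before it recurses; its set $C$ is the list of elements kept by its ancestors. When the child returns, the call repeats the deterministic Phase~1 to recover $W$, and moves on to the element after $w$. This adds one execution of Phase~1 per edge of the tree, so the time bound is unaffected. The total memory is $\cO(k^2r)=\cO(r/\eps^2)$.

\begin{theorem}\label{thm:main}
Let $f:2^{[n]}\to\R_{\ge0}$ be submodular, let $\M\subseteq2^{[n]}$ be a matroid of rank $r\in\N^+$, and let $\eps\in(0,\frac12)$. Algorithm~\ref{alg:branch} outputs $X_\alg\in\M$ with $f(X_\alg)\ge(1-\frac1e-\eps)\cdot\max_{X\in\M}f(X)$, using $n\cdot2^{\cO(r\log(r/\eps))}$ time and $\cO(r/\eps^2)$ memory.
\end{theorem}
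\begin{proof}
Only the approximation ratio remains to be shown. Let $O$ be an optimal solution.

\subsubsection*{Step 1: Some call touches no element of $O$}
Among the calls with $C\subseteq O$, which include the root, choose one with $|C|$ largest. Its final set $W$ is disjoint from $O$, since any $w\in W\cap O$ would produce a call on the larger set $C+w\subseteq O$. Consequently, for each $i\in[k]$, the set $P:=O\setminus C$ lies in $\M_i$ and is disjoint from $U_i$. Theorem~\ref{thm:swaps} gives a set $X_i\subseteq U_i$ with
\begin{equation}\label{eq:run}
f(C\cup S_i)\ge\Bigl(1-\frac1e-\frac1k\Bigr)\cdot f(O\cup X_i).
\end{equation}

\subsubsection*{Step 2: One run of this call is good}
The sets $X_1,\dots,X_k,O$ are pairwise disjoint. By Ineq.~\eqref{eq:add} and the non-negativity of $f$,
\[
\sum_{i=1}^kf(X_i|O)\ge f(X_1\cup\dots\cup X_k|O)\ge-f(O).
\]
Hence $f(O\cup X_i)\ge(1-\frac1k)f(O)$ for some $i$. For this $i$, Ineq.~\eqref{eq:run} and $k\ge2/\eps>4$ yield
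\[
f(X_\alg)\ge f(C\cup S_i)\ge\Bigl(1-\frac1e-\frac1k\Bigr)\Bigl(1-\frac1k\Bigr)f(O)\ge\Bigl(1-\frac1e-\eps\Bigr)f(O).\qedhere
\]
\end{proof}

\begin{thebibliography}{99}\small

\bibitem[Bonnet et~al.(2013)]{BEPT13}
\'E.~Bonnet, B.~Escoffier, V.~Th. Paschos, and \'E.~Tourniaire.
Multi-parameter complexity analysis for constrained size graph problems: using greediness for parameterization. arXiv:1306.2217, 2013.

\bibitem[Bonnet and Paschos(2013)]{BP13}
\'E.~Bonnet and V.~Th. Paschos.
Parameterized (in)approximability of subset problems. arXiv:1310.5576, 2013.

\bibitem[Brualdi(1969)]{Brualdi69}
R.~A. Brualdi.
Comments on bases in dependence structures. \emph{Bulletin of the Australian Mathematical Society}, 1(2):161--167, 1969.

\bibitem[Calinescu et~al.(2011)]{CCPV11}
G.~Calinescu, C.~Chekuri, M.~P\'al, and J.~Vondr\'ak.
Maximizing a monotone submodular function subject to a matroid constraint. \emph{SIAM Journal on Computing}, 40(6):1740--1766, 2011.

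\bibitem[Feldman et~al.(2017)]{FHK17}
M.~Feldman, C.~Harshaw, and A.~Karbasi.
Greed is good: near-optimal submodular maximization via greedy optimization. In \emph{COLT}, 2017.

\bibitem[Feldman and Kuhnle(2026)]{FK26}
M.~Feldman and A.~Kuhnle.
Stronger hardness for submodular maximization subject to a matroid constraint. arXiv:2610.07387, 2026.

\bibitem[Filmus and Ward(2014)]{FW14}
Y.~Filmus and J.~Ward.
Monotone submodular maximization over a matroid via non-oblivious local search. \emph{SIAM Journal on Computing}, 43(2):514--542, 2014.

\bibitem[Ganz~Rozenman et~al.(2026)]{GKSS26}
A.~Ganz~Rozenman, A.~Kulik, R.~Schwartz, and M.~Singh.
A Poisson process for submodular maximization. arXiv:2605.03071, 2026.

\bibitem[Gupta et~al.(2010)]{GRST10}
A.~Gupta, A.~Roth, G.~Schoenebeck, and K.~Talwar.
Constrained non-monotone submodular maximization: offline and secretary algorithms. In \emph{WINE}, 2010.

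\bibitem[Hajiaghayi et~al.(2026)]{HMM26}
M.~Hajiaghayi, D.~Mittal, and M.~Monemizadeh.
Near-optimal streaming submodular maximization over matroids. arXiv:2612.11684, 2026.

\bibitem[Kuhnle(2026)]{Kuhnle26}
A.~Kuhnle.
Submodular ground-set pruning: monotone tightness and a non-monotone separation. arXiv:2605.04428, 2026.

\bibitem[Kulik et~al.(2026)]{KOSS26}
A.~Kulik, T.~Oliveira, R.~Schwartz, and M.~Singh.
If it is good then drop it -- a spiteful Poisson process for submodular maximization. arXiv:2608.05062, 2026.

\bibitem[Lee et~al.(2009)]{LMNS09}
J.~Lee, V.~Mirrokni, V.~Nagarajan, and M.~Sviridenko.
Non-monotone submodular maximization under matroid and knapsack constraints. In \emph{STOC}, 2009.

\bibitem[Nematollahi et~al.(2026)]{NVZ26}
S.~Nematollahi, A.~Vladu, and J.~Zhao.
Fixed-parameter tractable submodular maximization over a matroid. In \emph{ITCS}, LIPIcs 362, Article 105, 2026. Theorem numbers refer to arXiv:2509.01591.

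\bibitem[Nemhauser and Wolsey(1978)]{NW78}
G.~L. Nemhauser and L.~A. Wolsey.
Best algorithms for approximating the maximum of a submodular set function. \emph{Mathematics of Operations Research}, 3(3):177--188, 1978.

\bibitem[Oveis~Gharan and Vondr\'ak(2011)]{GV11}
S.~Oveis~Gharan and J.~Vondr\'ak.
Submodular maximization by simulated annealing. In \emph{SODA}, 2011.

\bibitem[Rubinstein and Zhao(2022)]{RZ22}
A.~Rubinstein and J.~Zhao.
Maximizing non-monotone submodular functions over small subsets: beyond $1/2$-approximation. In \emph{ICALP}, 2022. arXiv:2204.11149.

\end{thebibliography}
\end{document}
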